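\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\nulls}{\mathcal{H}_0}
\newcommand{\FWER}{\textnormal{FWER}}
\newcommand{\PFER}{\textnormal{PFER}}
\newcommand{\sinc}{\operatorname{sinc}}

\title{Optimal online control of the familywise error rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many studies must decide on a stream of hypotheses one at a time while keeping the probability of any false discovery below $\alpha$. We determine how powerful such a procedure can be in the Gaussian sequence model with one-sided hypotheses. First, for a fixed distribution of effects, every procedure that is valid under the assumptions of ADDIS-Spending improves on the Bonferroni levels by at most an explicit constant factor on average. This bound is sharp up to a factor $1-\alpha$. Our main contribution is an algorithm, Rebate-Spending, that passes this barrier by letting the charge for a test be negative. It controls the familywise error rate (FWER) in finite samples for every sequence of means. For a large nonparametric class of effect distributions, it is asymptotically as powerful as an offline oracle that knows the distribution and controls the error only under that distribution. If the null means equal $\mu_N<0$, it makes at least $\exp\{(|\mu_N|-o(1))\sqrt{2\log n}\}$ times as many true discoveries in $n$ tests as any procedure of the first kind.
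\end{abstract}

\section{Introduction}\label{sec:intro}

Platform trials, gene knockout screens and shared data repositories produce hypotheses one after another, and each must be decided before the next is known. When a single false claim is costly, one asks that with high probability no claim ever made is false. This forces the testing levels to shrink, so every source of power matters. Two sources are nearly always present. A false hypothesis cannot produce an error. A true hypothesis with a strictly negative effect, such as a treatment that is worse than the control, produces an error far less often than its nominal level suggests. This paper determines how much power these two facts can yield.

Formally, hypotheses $H_1,H_2,\dots$ arrive with $p$-values $P_1,P_2,\dots$, and the rejection indicator $R_t$ may depend only on the data up to step $t$. Typically $R_t=\one{P_t\le\alpha_t}$ for a level $\alpha_t$ computed from the past. Let $\nulls$ index the true hypotheses, let $V(n)$ and $D(n)$ count the false and true discoveries in the first $n$ steps, and let $V=V(\infty)$. The familywise and per-family error rates are
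\[
\FWER=\Pr\{V\ge1\},\qquad \PFER=\E[V]\ge\FWER .
\]
Our main setting is the \emph{Gaussian model}: $Z_t\sim N(\mu_t,1)$ are independent, $H_t$ states that $\mu_t\le0$, and $P_t=\Phi(-Z_t)$. Error control is required for every sequence of means. Power is evaluated in the \emph{mixture model}, where the $\mu_t$ are drawn independently from an unknown distribution $\Pi$. Tian and Ramdas \cite{TR} study the two-point case $\Pi=(1-\pi_A)\delta_{\mu_N}+\pi_A\delta_{\mu_A}$ with $\mu_N\le0<\mu_A$.

The basic online method is Alpha-Spending \cite{FS}, which uses $\alpha_t=\alpha\gamma_t$ with $\sum_t\gamma_t\le1$. Tian and Ramdas \cite{TR} introduced ADDIS-Spending, which pays for a test only when its $p$-value falls in a window $(\lambda,\tau]$. They showed that it can exploit both sources of power, and asked whether it can be improved further. There are now (A) closed, graphical and exhaustive refinements of ADDIS \cite{closure,graph,exhaustive}, (B) methods for null distributions with a known conservative bound \cite{DMR}, and (C) methods that replace the window by continuous weights \cite{JFB}. The exhaustive version is known to be unimprovable in the event of making at least one rejection \cite{exhaustive}. To our knowledge, however, the largest attainable number of discoveries was unknown.

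Offline, conservative nulls have been handled by conditioning \cite{ZSS,EPG} and by empirical Bayes estimates of the null distribution with asymptotic guarantees \cite{EB}. Optimal FWER procedures have been characterized for simple hypotheses \cite{RHPA,DH}. Oracle benchmarks and power boundaries are well developed for the false discovery rate \cite{SC,CA}.

We give two answers. Call a procedure \emph{model-free} if it controls the FWER for independent uniform nulls and arbitrary non-nulls, as ADDIS and its refinements do. Theorem~\ref{thm:barrier} bounds the power of every model-free procedure, and a version of ADDIS that learns its window nearly attains the bound. Our main result, Theorem~\ref{thm:main}, shows that the true optimum in the Gaussian model is far higher, and that one algorithm attains it. Consider an oracle that knows $\Pi$, sees all the data at once, and must control the error only on average over $\Pi$. Rebate-Spending does not know $\Pi$, works online, and controls the error for all means. It nevertheless makes a fraction $1-o(1)$ of the oracle's discoveries, provided that $\Pi$ is bounded below and satisfies a separation condition at zero. Table~\ref{tab:intro} shows the consequences in the two-point model.

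\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
 & $\log\E[D(n)]/\sqrt{2\log n}$ & $\E[D(n)]/(n\pi_A)$\\
 & for fixed $\mu_A$ & for $\mu_A=\sqrt{2\log n}+\theta$\\
\hline
Alpha-Spending, ADDIS-Spending (fixed window) & $\le\mu_A$ & $\le\Phi(\theta)$\\
Any model-free procedure & $\le\mu_A$ & $\le\Phi(\theta+|\mu_N|/2)$\\
Rebate-Spending & $\mu_A+|\mu_N|$ & $\Phi(\theta+|\mu_N|)$\\
Offline oracle & $\mu_A+|\mu_N|$ & $\Phi(\theta+|\mu_N|)$\\
\hline
\end{tabular}
\caption{Limiting power as $n\to\infty$ in the two-point model (Corollary~\ref{cor:two}).}\label{tab:intro}
\end{table}

\paragraph{Paper outline} Section~\ref{sec:limits} proves the bound for model-free procedures. Section~\ref{sec:rebate} develops Rebate-Spending, proves its error control, and extends it to local dependence. Section~\ref{sec:power} shows that no procedure beats the oracle and that Rebate-Spending matches it. Section~\ref{sec:num} gives a finite-sample illustration, and Section~\ref{sec:concl} discusses limitations. The longer proofs are in the appendices.

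\section{Limits of existing online FWER control methods}\label{sec:limits}

\begin{definition}(Model-free)
A non-randomized online procedure $R_t=R_t(P_1,\dots,P_t)$ is model-free at level $\alpha\in(0,1)$ if $\FWER\le\alpha$ whenever the null $p$-values are uniform and independent of each other and of the non-null $p$-values, whatever the joint law of the latter.
\end{definition}

This class contains the procedures of \cite{TR,closure,graph,exhaustive} and every non-randomized refinement that keeps their assumptions. We first observe that such a procedure cannot concentrate many errors on a rare event.

\begin{proposition}\label{prop:geom}
In each configuration of the definition above, a model-free procedure satisfies $\Pr\{V\ge k\}\le\alpha^k$ for all $k\geq1$. Hence $\PFER\le\alpha/(1-\alpha)$.
\end{proposition}
\begin{proof}
Condition on the event that the $k$-th false rejection occurs at step $s$. This event depends only on $P_1,\dots,P_s$. The later null $p$-values therefore remain uniform and independent of each other and of everything else. If we declare $H_1,\dots,H_s$ false, the conditional law is again an allowed configuration. So the conditional probability of a further false rejection is at most $\alpha$. Summing over $s$ gives $\Pr\{V\ge k+1\}\le\alpha\Pr\{V\ge k\}$.
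\end{proof}

In the mixture model, write
\[
v(z)=\int_{\mu\le0}\Phi(\mu-z)\dd\Pi(\mu),\qquad d(z)=\int_{\mu>0}\Phi(\mu-z)\dd\Pi(\mu)
\]
for the probabilities that a test with threshold $z$ makes a false and a true discovery. The $p$-values have density $g$, where $g(\Phi(-x))=\int e^{\mu x-\mu^2/2}\dd\Pi(\mu)$. Let $g_*=\inf g$. It is positive whenever $\Pi$ has both null and non-null mass.

\begin{theorem}\label{thm:barrier}
Suppose that $(1-\alpha)g_*n>\alpha$. In the mixture model, every model-free procedure at level $\alpha$, even one tuned to $n$ and $\Pi$, satisfies
\[
\E[D(n)]\le n\,d(\zeta_n),\qquad\text{where}\quad \Phi(-\zeta_n)=\frac{\alpha}{(1-\alpha)\,g_*\,n}.
\]
\end{theorem}
\begin{proof}
Let $A_t$ be the Lebesgue measure of $\{p:R_t(P_1,\dots,P_{t-1},p)=1\}$. The same law of $(P_t)$ can be generated in a second way. Label each index as null independently with probability $g_*$. Give the nulls uniform $p$-values, and give the others the density proportional to $g-g_*$. Applying Proposition~\ref{prop:geom} given the labels yields $g_*\sum_t\E[A_t]\le\alpha/(1-\alpha)$.

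Return to the mixture model and put $\tilde d(\Phi(-z))=d(z)$. The derivative of $\tilde d$ at $\Phi(-x)$ is $\int_{\mu>0}e^{\mu x-\mu^2/2}\dd\Pi$, which increases with $x$. Thus $\tilde d$ is increasing and concave, and among rejection regions of measure $A_t$ the interval $[0,A_t]$ is the most powerful. By Jensen's inequality, $\E[D(n)]\le\sum_{t\le n}\E[\tilde d(A_t)]\le n\,\tilde d(n^{-1}\sum_{t\le n}\E[A_t])$.
\end{proof}

The number $g_*$ is familiar as the largest null fraction compatible with the law of the $p$-values \cite{GW}. For fixed $\Pi$, the theorem says that the average level remains of order $1/n$, however conservative the nulls are.

\section{Rebate algorithms}\label{sec:rebate}

We begin by locating the looseness in existing methods. A Gaussian test with threshold $z$ makes an error with probability
\begin{equation}\label{eq:true}
\Phi(\mu-z)\one{\mu\le0}.
\end{equation}
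Alpha-Spending pays $\Phi(-z)$ for this test, and ADDIS pays on average a multiple of $\Phi(-z)$ that does not depend on $z$. For fixed $\mu<0$, both exceed \eqref{eq:true} by a factor of order $e^{|\mu|z}$, and $z$ grows like $\sqrt{2\log n}$. We would like to pay \eqref{eq:true} itself without knowing $\mu$. This takes two ideas, which we introduce separately and then combine.

\subsection{Allowing negative charges}

Let $X_t$ be the observation at step $t$, either $P_t$ or $Z_t$, and let $\F^t=\sigma(X_1,\dots,X_t)$. A \emph{model} consists of a family $\mathcal N$ of null laws and a family $\mathcal A$ of non-null laws for one observation $X$ with $p$-value $P$.

\begin{definition}(Valid pair)
A level $a\in[0,1]$ and a bounded measurable function $c$, called the charge, form a valid pair if
\begin{equation}\label{eq:valid}
\E_Q[c(X)]\ge0\ \text{ for }Q\in\mathcal A,\qquad
\E_Q[c(X)]\ge\E_Q\big[(1+c_+(X))\one{P\le a}\big]\ \text{ for }Q\in\mathcal N .
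\end{equation}
\end{definition}

The charge may take negative values, which we call rebates.

\begin{theorem}\label{thm:principle}
Suppose that the law of $X_t$ given $\F^{t-1}$ lies in $\mathcal N$ for $t\in\nulls$ and in $\mathcal A$ otherwise. Let $(\alpha_t,c_t)$ be $\F^{t-1}$-measurable valid pairs, each $c_t$ bounded by a constant, and reject $H_t$ when $P_t\le\alpha_t$. If $S_n=\sum_{t\le n}c_t(X_t)\le B$ for all $n$, then
\[
\PFER\le B\qquad\text{and}\qquad\FWER\le1-e^{-B}.
\]
\end{theorem}
\begin{proof}
By \eqref{eq:valid}, $\E[R_t]\one{t\in\nulls}\le\E[c_t(X_t)]$. Summing gives $\E[V(n)]\le B$.

For the second claim let $Y_n=\one{V(n)=0}e^{S_n}$, and write $c=c_t(X_t)$. If $t\notin\nulls$, then $\E[e^c\mid\F^{t-1}]\ge1+\E[c\mid\F^{t-1}]\ge1$. If $t\in\nulls$, then
\[
\E[(1-R_t)e^c\mid\F^{t-1}]\ge1+\E[c\mid\F^{t-1}]-\E[(1+c)R_t\mid\F^{t-1}]\ge1 .
\]
So $Y_n$ is a submartingale, and $1\le\E[Y_n]\le e^B\Pr\{V(n)=0\}$. Let $n\to\infty$.
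\end{proof}

Thus $B=\alpha$ controls the PFER at level $\alpha$, and $B=-\log(1-\alpha)$ controls the FWER at level $\alpha$. The argument extends the accounting of \cite{TR,exhaustive}; see \cite{FR} for the general role of martingales in online testing. Two kinds of pairs recover known methods.
\begin{itemize}
\item The \emph{constant pair} $c\equiv\beta\ge0$, $a=\beta/(1+\beta)$ is valid whenever the null $p$-values are valid.
\item The \emph{window pair} $c=a\one{\lambda<P\le\tau}/(\tau-\lambda)$, with $0<a\le\lambda<\tau$, is the charge of ADDIS. It is valid for arbitrary non-nulls and uniformly conservative nulls, meaning that $F(x)/x$ is nondecreasing for the null distribution function $F$. Indeed $F(\tau)-F(\lambda)\ge(\tau-\lambda)F(a)/a$, and $c$ vanishes on $\{P\le a\}$.
\end{itemize}
A nonnegative charge satisfies the first condition in \eqref{eq:valid} for every law. A rule that uses only such charges, and respects the budget on every data sequence, is therefore model-free. Rebates are needed to pass Theorem~\ref{thm:barrier} within this framework.

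\subsection{Charging the true error probability}

Write $\E_\mu$ for expectation under $Z\sim N(\mu,1)$. The next theorem is the technical core of the paper. It gives a valid charge whose mean is essentially \eqref{eq:true} and whose size is only $\Phi(-z)^{1-o(1)}$.

\begin{theorem}\label{thm:charge}
There are absolute constants $z_0,C$ and a function $\omega(z)\to0$ such that, for each $z\ge z_0$, an explicit function $c_z$ has the following properties.
\begin{itemize}
\item[(a)] The pair $(\Phi(-z),c_z)$ is valid in the Gaussian model, that is, for all $\mu\in\mathbb R$.
\item[(b)] $\|c_z\|_\infty\le\Phi(-z)\exp(Cz^{16/9})$.
\item[(c)] For $-\log z\le\mu\le0$, we have $\E_\mu[c_z(Z)]\le(1+\omega(z))\Phi(\mu-z)+C\,\Phi(-z)z^{-z}$.
\item[(d)] For $\mu>0$, we have $\E_\mu[c_z(Z)]\le C\,\Phi(-z)\{\exp(-z^{9/8}\mu^{9/10})+z^{-z}\}$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:charge}. Estimating a smooth approximation of a nonsmooth functional without bias is a known technique \cite{Jin,CL,CDRV}. Here the approximation must be an upper bound on the whole line, and it must have small \emph{relative} error over an exponentially large range of values. Ordinary Fourier deconvolution with frequency cutoff $T$ inflates the charge by $e^{T^2/2}$. It therefore only resolves features of width about $1/z$, which is the very scale on which \eqref{eq:true} varies. We smooth in the variable $\sqrt{\mu+\log z}$ instead. This resolves features of width about $z^{-4/3}$. In exchange, the mean charge may be large for $\mu<-\log z$, which does not affect validity.

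\begin{remark}
Theorem~\ref{thm:charge} involves no distribution of effects. Fix $M,\delta,\epsilon>0$ and take any deterministic means in $[-M,0]\cup[\delta,\infty)$. Take any deterministic thresholds $z_t\ge\sqrt{2\log n}-M$, $t\le n$, whose PFER at these particular means is at most $(1-\epsilon)B$. Test with these thresholds, pay $c_{z_t}(Z_t)$, and stop if the next charge could exceed the budget. This procedure is valid for \emph{all} means. At the given means, the charges have size $n^{-1+o(1)}$ and total mean at most $(1-\epsilon)B+o(1)$. By Kolmogorov's inequality, the procedure runs to the end with probability tending to one.
\end{remark}

\subsection{Combining the two ideas: Rebate-Spending}

It remains to choose the thresholds. Fix a budget $B$ and a nonincreasing sequence $\gamma_t\ge0$ with $\sum_t\gamma_t\le1$. Define
\[
b_t=B\gamma_t,\qquad \epsilon_t=\frac1{\log(t+20)},\qquad \kappa_t=t^{1/4}b_t,\qquad W_t=\sum_{s\le t}\big(b_s-c_s(X_s)\big).
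\]
We call $W_t$ the reserve. A \emph{menu} $\M_t$ is a deterministic set of at most $t^2$ valid pairs with $\|c\|_\infty\le\kappa_t$. The \emph{default} at step $t$ is the constant pair with $\beta=(1-\epsilon_t)b_t$.

\paragraph{Rebate-Spending} At step $t$, choose $(\alpha_t,c_t)$ as follows and reject $H_t$ if $P_t\le\alpha_t$.
\begin{enumerate}
\item If $t=1$ or $W_{t-1}<\kappa_t$, use the default.
\item Otherwise call $(a,c)\in\M_t$ affordable if the average of $c(X_1),\dots,c(X_{t-1})$ is at most $(1-2\epsilon_t)b_t$. Among the affordable pairs and the default, use one with the largest level, breaking ties by a fixed order.
\end{enumerate}
Unless we say otherwise, the menu is
\begin{equation}\label{eq:menu}
\M_t=\big\{(\Phi(-z),c_z):\ z\in\{1/t,2/t,\dots,t\},\ z\ge z_0,\ \|c_z\|_\infty\le\kappa_t\big\}.
\end{equation}
The algorithm then has the same inputs as Alpha-Spending. Its level never falls below that of the default, which is $(1-o(1))B\gamma_t$.

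\subsection{Handling local dependence}

Suppose that $X_t$ may depend arbitrarily on its $L$ predecessors but is independent of $\F^{t-L-1}$. Following the principle of pessimism of \cite{ZRJ}, the \emph{lagged} algorithm averages only $c(X_1),\dots,c(X_{t-L-1})$. It enters step 2 only if
\begin{equation}\label{eq:gate}
t>L+1\qquad\text{and}\qquad W_{t-L-1}\ge\kappa_{t-L}+\dots+\kappa_t .
\end{equation}
For $L=0$ this is the algorithm above.

\begin{proposition}\label{prop:valid}
For every sequence of means in the Gaussian model, Rebate-Spending satisfies $\PFER\le B$ and $\FWER\le1-e^{-B}$. The same holds for any other menu, under the distributional assumption of Theorem~\ref{thm:principle}. Under local dependence with lag $L$, the lagged algorithm satisfies $\FWER\le\PFER\le B$.
\end{proposition}
\begin{proof}
Every charge at step $s$ is at most $\kappa_s$. So if \eqref{eq:gate} holds at step $t$, then $W_t\ge0$. At any other step the default is used and the reserve does not decrease. Hence $W_t\ge0$ for all $t$, and $S_t\le\sum_{s\le t}b_s\le B$. For $L=0$ apply Theorem~\ref{thm:principle}. For general $L$ the pair $(\alpha_t,c_t)$ is $\F^{t-L-1}$-measurable, so the first paragraph of the proof of that theorem still applies.
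\end{proof}

\section{Statistical Power}\label{sec:power}

Throughout this section we work in the mixture model, with $\Pi$ having both null and non-null mass.

\subsection{No procedure beats the oracle}

An oracle that knows $\Pi$ can spend exactly $b_t$ at step $t$ by using the threshold $z_t^*$ with $v(z_t^*)=b_t$. With a known horizon $n$ it can spend $B/n$ at every step. Its expected number of true discoveries is then
\[
D_n^*=n\,d(z^*),\qquad\text{where}\quad n\,v(z^*)=B .
\]
We assume that these equations have solutions, as they do in our applications for large $t$ and $n$.

\begin{theorem}\label{thm:converse}
Consider any procedure based on $Z_1,\dots,Z_n$. It may be offline, randomized and dependent on $\Pi$, and its errors are measured only under the mixture model.
\begin{itemize}
\item[(a)] If $\Pr\{\mu_t\le0,R_t=1\}\le b_t$, then $\Pr\{\mu_t>0,R_t=1\}\le d(z_t^*)$. If $\E[V(n)]\le B$, then $\E[D(n)]\le D_n^*$.
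\item[(b)] Let $\Pi=\Pi_n$ be such that $D_n^*\to\infty$. If $\Pr\{V(n)\ge1\}\le1-e^{-B}$, then for every $x>1$,
\[
\limsup_{n\to\infty}\Pr\{D(n)\ge xD_n^*\}\le\frac{1-e^{-B}}{1-e^{-xB}}<1 .
\]
\end{itemize}
\end{theorem}

Part (a) is the Neyman--Pearson lemma, and both parts are proved in Appendix~\ref{app:converse}. Part (b) cannot be stated in expectation, because rejecting everything with probability $\alpha$ controls the FWER. It says that no FWER procedure can reliably exceed $D_n^*$ by a constant factor.

\subsection{Rebate-Spending attains the oracle power}

\begin{definition}(Separated family)\label{def:sep}
A family $\mathcal P$ of distributions is separated if, for some $M\geq 1$, every $\Pi\in\mathcal P$ has $\Pi([-M,\infty))=1$ and $\Pi([-M,0])\ge1/M$, and
\begin{equation}\label{eq:sep}
\lim_{z\to\infty}\ \sup_{\Pi\in\mathcal P}\ \frac{\int_{\mu>0}\exp(-z^{9/8}\mu^{9/10})\dd\Pi(\mu)}{\int_{\mu\le0}e^{z\mu}\dd\Pi(\mu)}=0 .
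\end{equation}
\end{definition}

Given the bounds involving $M$, condition \eqref{eq:sep} holds in each of the following cases.
\begin{itemize}
\item[(i)] No $\Pi\in\mathcal P$ has mass in $(0,\delta)$, for a fixed $\delta>0$. The denominator is at least $e^{-Mz}/M$, and the numerator is at most $\exp(-z^{9/8}\delta^{9/10})$. This covers the two-point model, with signals that may be arbitrarily strong or sparse.
\item[(ii)] $\mathcal P$ is a single distribution with an atom at zero. The numerator tends to zero and the denominator does not.
\item[(iii)] $\mathcal P$ is a single distribution that has a continuous positive density near zero. The numerator is $O(z^{-5/4})$ and the denominator is of order $1/z$.
\end{itemize}

Call step $t$ \emph{$K$-regular} if $\gamma_t\ge t^{-K}$ and $\gamma_{\lceil t/2\rceil}\le K\gamma_t$. For $\gamma_t\propto t^{-q}$ or $\gamma_t\propto(t+1)^{-1}\log^{-q}(t+1)$ with $q>1$, all large $t$ are $K$-regular for some $K$. For $\gamma_t=\one{t\le n}/n$, all $t\in[\sqrt n,n]$ are $2$-regular.

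\begin{theorem}\label{thm:main}
Fix $B>0$, $K\geq 2$ and a separated family $\mathcal P$. Rebate-Spending, which does not depend on $K$ or $\mathcal P$, has the following properties.
\begin{itemize}
\item[(a)] There are $t_0$ and $\eta_t\to0$ such that, for all $\Pi\in\mathcal P$, all sequences $\gamma$ and all $K$-regular $t\ge t_0$,
\[
\Pr\{\mu_t>0,\ R_t=1\}\ge(1-\eta_t)\,d(z_t^*).
\]
\item[(b)] For $\gamma_t=\one{t\le n}/n$ and any $\Pi_n\in\mathcal P$, we have $\E[D(n)]/D_n^*\to1$. If $D_n^*\to\infty$, then also $D(n)/D_n^*\to1$ in probability.
\end{itemize}
If the pairs $(\mu_t,Z_t)$ keep their marginal law but are locally dependent with a fixed lag $L$, then the lagged algorithm satisfies (a) and the lower bounds in (b).
\end{theorem}

The proof is in Appendix~\ref{app:main}. By Proposition~\ref{prop:valid} and Theorem~\ref{thm:converse}, the choice $B=\alpha$ is asymptotically most powerful among all procedures with $\PFER\le\alpha$. The choice $B=-\log(1-\alpha)$ is optimal among all procedures with $\FWER\le\alpha$, in the sense of Theorem~\ref{thm:converse}(b). Part (a) needs no horizon: the algorithm matches, step by step, the oracle with the same spending sequence.

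\begin{remark}\label{rem:sep}
Condition \eqref{eq:sep} cannot simply be dropped. Let $\Pi$ be an equal mixture of $\delta_{-1}$ and the uniform law on $(0,1)$, so that the signals approach zero and the nulls do not. Then $D_n^*=\exp\{(2+o(1))\sqrt{2\log n}\}$. However, every procedure with $\PFER\le B$ for all means has $\E[D(n)]\le\exp\{(1+o(1))\sqrt{2\log n}\}$. See Appendix~\ref{app:cor}.
\end{remark}

\subsection{The rebate methods are more powerful}

We first show that Theorem~\ref{thm:barrier} is nearly sharp. Let $k=\lceil t^{1/8}\rceil$. The \emph{window menu} at step $t$ consists of the window pairs with $(\lambda,\tau]=(j/k,(j+1)/k]$ for $1\le j<k$, and with levels $a\in\{b_t/t,2b_t/t,\dots\}$ satisfying $a\le\min(1,\kappa_t)/k$. It has at most $t^{5/4}$ elements. Choosing such a window from the data is a familiar idea in offline estimation of the null fraction; see for example \cite{GR}.

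\begin{proposition}\label{prop:window}
With the window menu and $B=-\log(1-\alpha)$, the algorithm controls the FWER at level $\alpha$ for independent uniformly conservative nulls and arbitrary non-nulls. Suppose that the $p$-values are i.i.d.\ with a density $g$ that is continuous on $(0,1)$, and that $g_*>0$. Then, along $K$-regular steps, $\alpha_t\ge(1-o(1))B\gamma_t/g_*$ with probability tending to one. For fixed $\Pi$ and $\gamma_t=\one{t\le n}/n$, it attains at least a fraction $1-\alpha-o(1)$ of the bound in Theorem~\ref{thm:barrier}.
\end{proposition}

So a suitably tuned ADDIS is essentially optimal among model-free procedures. The next result measures how far that class is from the Gaussian optimum. The proofs are in Appendices~\ref{app:main} and~\ref{app:cor}.

\begin{corollary}\label{cor:two}
Consider the two-point model with fixed $\mu_N\le0$ and $\pi_A\in(0,1)$. Run Rebate-Spending with fixed $B$ and $\gamma_t=\one{t\le n}/n$.
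\begin{itemize}
\item[(a)] For fixed $\mu_A>0$, it satisfies $\E[D(n)]=\exp\{(\mu_A+|\mu_N|+o(1))\sqrt{2\log n}\}$. The same holds without knowledge of $n$, using $\gamma_t\propto(t+1)^{-1}\log^{-q}(t+1)$ with $q>1$. Every model-free procedure satisfies $\E[D(n)]\le\exp\{(\mu_A+o(1))\sqrt{2\log n}\}$.
\item[(b)] For $\mu_A=\sqrt{2\log n}+\theta$, its power $\E[D(n)]/(n\pi_A)$ tends to $\Phi(\theta+|\mu_N|)$. The limiting power is at most $\Phi(\theta+|\mu_N|/2)$ for every model-free procedure. It is at most $\Phi(\theta)$ for Alpha-Spending and for ADDIS-Spending with a fixed window.
\end{itemize}
\end{corollary}

\section{Numerical Illustration}\label{sec:num}

The constants in Theorem~\ref{thm:charge} are poor, but simple charges already pass the barrier at finite $n$. Take $\alpha=0.2$, $\mu_A=4$, $\mu_N=-1$ and $\pi_A=0.3$, which is one of the settings in \cite{TR}, with $n=10^6$ and $B=-\log0.8$. Here $g_*\approx0.132$. Let $a=\Phi(-4.3)$ and choose the charge $c$ with
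\begin{equation}\label{eq:quartic}
\E_\mu[c(Z)]=1.001\,a\,e^{-\mu^2/4}\,(1-\mu/4)^2\{(1+\mu)^2+0.01\}.
\end{equation}
Test each hypothesis at level $a$, and stop for good once the total charge exceeds $B-10^{-4}$. This rule is tuned to $\Pi$, as the procedures in Theorem~\ref{thm:barrier} may be, but it has $\FWER\le0.2$ for all means. Table~\ref{tab:num} compares its power with the benchmarks. The entries come from the formulas above and from the bound in Appendix~\ref{app:num}, and not from simulation.

\begin{table}[h]
\centering
\begin{tabular}{cccc}
\hline
Alpha-Spending, $\gamma_t=1/n$ & Any model-free procedure & Charge \eqref{eq:quartic} & Oracle\\
\hline
$0.14$ & $\le0.27$ & $\ge0.35$ & $0.51$\\
\hline
\end{tabular}
\caption{Power $\E[D(n)]/(n\pi_A)$ at $n=10^6$.}\label{tab:num}
\end{table}

\section{Conclusion and Discussion}\label{sec:concl}

The attainable power of online FWER control depends on what is assumed about the non-nulls. If nothing is assumed, the gain over Bonferroni is essentially the factor $1/g_*$ in the levels, and ADDIS with a learned window achieves it. If the noise is Gaussian and the effect distribution is separated, one can pay the true error probability of each test. To first order, there is then no cost for working online, for not knowing the effects, or for requiring strong control.

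Our results have limits. The optimality is asymptotic, and the explicit charges $c_z$ are useful only for very large $z$. Since \eqref{eq:valid} is a convex condition on $c$, better menus could be found numerically, and Proposition~\ref{prop:valid} covers any such menu. Validity with rebates relies on the noise distribution being known for nulls and non-nulls alike. Theorem~\ref{thm:barrier} shows that some assumption on the non-nulls is unavoidable, but we do not know the weakest one that suffices. The optimal power also remains open when the null means are unbounded below or \eqref{eq:sep} fails.

\appendix

\section{Proof of Theorem~\ref{thm:charge}}\label{app:charge}

Here $C$ and $C'$ denote positive absolute constants that may change from line to line, and $z$ is large. Let $\phi$ be the standard normal density. The ratio $\Phi(-y)/\phi(y)$ is decreasing, and for $y>0$ it lies between $y/(1+y^2)$ and $1/y$. Hence, for $\mu\le0$,
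\begin{equation}\label{eq:mills}
\frac{z(z-\mu)}{1+(z-\mu)^2}\ \le\ \frac{\Phi(\mu-z)}{\Phi(-z)\,e^{z\mu-\mu^2/2}}\ \le\ 1 .
\end{equation}
The left side tends to one uniformly over $-\log z\le\mu\le0$. We construct an entire function $h$ that behaves like the desired mean, and then invert the Gaussian convolution.

\paragraph{The kernel} We use a classical product construction \cite{Ingham}. Let $\sinc w=(\sin w)/w$ and $a_j=j^{-10/9}/20$, so that $\sum_{j\geq1} a_j\le1/2$. Put
\[
\chi(w)=\chi_0\prod_{j\ge1}\sinc^2(a_jw).
\]
This function is even, entire and nonnegative on $\mathbb R$. Since $|\sinc w|\le e^{|w|}$, we have $|\chi(w)|\le\chi_0e^{|w|}$. For real $y$, every factor is at most one, and the $\lfloor(|y|/(20e))^{9/10}\rfloor$ factors with $a_j|y|\ge e$ are at most $e^{-2}$. Therefore
\begin{equation}\label{eq:decay}
\chi(y)\le C\exp(-C'|y|^{9/10}).
\end{equation}
Choose $\chi_0$ so that $\int_{\mathbb R}\chi=1$.

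\paragraph{The function $h$} Set $m=\log z$, $A=z^{4/3}$, $\rho=m/A$ and $\nu=\int_{-m}^m\chi$. Note that $\nu\to1$. For real $u$ define
\[
f(u)=\exp\Big\{\frac{z(u^2-m)}2-\frac{(u^2-m)^2}8\Big\}\one{|u|\le\sqrt m},\qquad f^+(u)=\sup_{|u'-u|\le\rho}f(u').
\]
Both functions are even and take values in $[0,1]$. Let
\[
F(w)=\frac A\nu\int_{\mathbb R}f^+(u)\,\chi(A(w-u))\dd u,\qquad
h(\zeta)=\Phi(-z)\,e^{-\zeta^2/4}\Big\{F\big(\sqrt{\zeta+m}\big)^2+e^{-mz}\Big\}.
\]
The function $F$ is even, entire and real on $\mathbb R$. So $F(\sqrt{\zeta+m})$ is an entire function of $\zeta$ that is real for all real $\zeta$, including $\zeta<-m$. Thus $h$ is entire, and $h>0$ on $\mathbb R$. For real $u$,
\begin{equation}\label{eq:conv}
F(u)=\frac1\nu\int_{\mathbb R}f^+(u-y/A)\,\chi(y)\dd y .
\end{equation}

\paragraph{Step 1: lower bound} For $|y|\le m$ we have $f^+(u-y/A)\ge f(u)$, so $F(u)\ge f(u)$. If $-m\le\mu\le0$ and $u=\sqrt{\mu+m}$, then $f(u)^2=e^{z\mu-\mu^2/4}$. If $\mu<-m$, then $e^{-mz}\ge e^{z\mu-\mu^2/4}$. In both cases \eqref{eq:mills} gives
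\begin{equation}\label{eq:lower}
h(\mu)\ge\Phi(-z)e^{z\mu-\mu^2/2}\ge\Phi(\mu-z)\qquad\text{for all }\mu\le0 .
\end{equation}

\paragraph{Step 2: upper bound on $[-m,0]$} On $[-\sqrt m,\sqrt m]$, the derivative of $\log f$ is at most $\Lambda=2z\sqrt m$ in absolute value. This interval has length $2\sqrt m$, and $f$ vanishes outside it. So for $|u|\le\sqrt m$,
\[
f^+(u-y/A)\le f(u)\exp\big\{\Lambda\rho+\Lambda\min(|y|/A,\,2\sqrt m)\big\}\le f(u)\exp\big\{\Lambda\rho+\delta_z|y|^{9/10}\big\},
\]
where $\delta_z=\Lambda A^{-9/10}(2\sqrt m)^{1/10}=O(mz^{-1/5})$. Also $\Lambda\rho=2m^{3/2}z^{-1/3}\to0$. By \eqref{eq:decay}, \eqref{eq:conv} and dominated convergence, $F(u)\le(1+o(1))f(u)$ uniformly over $|u|\le\sqrt m$. With \eqref{eq:mills} and $e^{-mz}=z^{-z}$, this yields
\begin{equation}\label{eq:upnull}
h(\mu)\le(1+o(1))\Phi(\mu-z)+\Phi(-z)z^{-z}\qquad\text{uniformly over }-m\le\mu\le0 .
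\end{equation}

\paragraph{Step 3: upper bound for $\mu>0$} Let $u=\sqrt{\mu+m}$ and $x=z^{5/4}\min(\mu,1)$. Then $u-\sqrt m\ge\min(\mu,1)/(3\sqrt m)$. The integrand in \eqref{eq:conv} vanishes unless $y\ge A(u-\sqrt m)-m$. If $x\ge1$, this lower limit is at least $N_zx$, where $N_z=z^{1/12}/(3\sqrt m)-m\to\infty$. Then \eqref{eq:decay} gives $F(u)^2\le C\exp(-x^{9/10})$. If $x<1$, the same bound holds because $0\le F(u)\le1/\nu$. For $\mu\ge1$ we have $\exp(-x^{9/10})=\exp(-z^{9/8})\le z^{-z}$. Hence
\begin{equation}\label{eq:upalt}
h(\mu)\le C\,\Phi(-z)\{\exp(-z^{9/8}\mu^{9/10})+z^{-z}\}\qquad\text{for all }\mu>0 .
\end{equation}

\paragraph{Step 4: inversion} The bound on $|\chi|$ and the bounded support of $f^+$ give $|F(w)|\le CA\sqrt m\,\exp\{A(|w|+2\sqrt m)\}$. For $\zeta=x+iy$ we have $|\sqrt{\zeta+m}|\le\sqrt{|x|}+\sqrt{|y|}+\sqrt m$. Young's inequality gives $2A\sqrt r\le r^2/8+CA^{4/3}$ for $r\ge0$. Since $A^{4/3}=z^{16/9}$ and $A\sqrt m=o(z^{16/9})$, we obtain
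\begin{equation}\label{eq:growth}
|h(x+iy)|\le\Phi(-z)\exp(Cz^{16/9})\exp(-x^2/8+3y^2/8).
\end{equation}
Let $X,Y$ be independent standard normal variables and define $\tilde c(x)=\E[h(x+iY)]$. This is real, because $h(\bar\zeta)=\overline{h(\zeta)}$ and $Y$ is symmetric. By \eqref{eq:growth}, $\|\tilde c\|_\infty\le2\Phi(-z)\exp(Cz^{16/9})$, which tends to zero. The law of $X+iY$ is rotation invariant, and \eqref{eq:growth} ensures integrability. The mean value property of $h$ therefore gives
\[
\E_\mu[\tilde c(Z)]=\E[h(\mu+X+iY)]=h(\mu).
\]
Finally put $c_z=\tilde c/(1-\|\tilde c\|_\infty)$. Then $\E_\mu[c_z(Z)]=(1+\|c_z\|_\infty)h(\mu)$. Positivity of $h$ and \eqref{eq:lower} give (a). The bound on $\tilde c$ gives (b). Inequalities \eqref{eq:upnull} and \eqref{eq:upalt} give (c) and (d). \qed

\section{Proof of Theorem~\ref{thm:converse}}\label{app:converse}

Let $\ell(x)=\Pr\{\mu_t\le0\mid Z_t=x\}$. It is strictly decreasing, because
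\[
\frac{1-\ell(x)}{\ell(x)}=\frac{\int_{\mu>0}e^{\mu x-\mu^2/2}\dd\Pi}{\int_{\mu\le0}e^{\mu x-\mu^2/2}\dd\Pi}.
\]
Given the data and any randomization, the events $\{\mu_t\le0\}$ are independent with probabilities $\ell_t=\ell(Z_t)$. For any threshold $z$,
\begin{equation}\label{eq:np}
R_t\le\frac{R_t\ell_t}{\ell(z)}+\Big(1-\frac{\ell_t}{\ell(z)}\Big)_+,\qquad
\E\Big[\Big(1-\frac{\ell_t}{\ell(z)}\Big)_+\Big]=d(z)+v(z)-\frac{v(z)}{\ell(z)} .
\end{equation}

\paragraph{Proof for part (a)} Taking expectations in \eqref{eq:np} gives
\[
\Pr\{\mu_t>0,R_t=1\}-d(z)\le\big(1/\ell(z)-1\big)\big(\Pr\{\mu_t\le0,R_t=1\}-v(z)\big).
\]
Take $z=z_t^*$ for the first claim. Take $z=z^*$ and sum over $t$ for the second.

\paragraph{Proof for part (b)} Let $\ell^*=\ell(z^*)$, $T=\sum_{t\le n}R_t\ell_t$ and $U=\sum_{t\le n}(1-\ell_t/\ell^*)_+$. The variable $U$ is a sum of independent terms in $[0,1]$ with mean $D_n^*+B-B/\ell^*$. Its variance is therefore at most $D_n^*+B$. Its mean is nonnegative, so $1/\ell^*\le(D_n^*+B)/B$. By \eqref{eq:np},
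\[
D(n)\le\frac T{\ell^*}+U=D_n^*+B+\frac{T-B}{\ell^*}+O_P(\sqrt{D_n^*})\le(D_n^*+B)\max(1,T/B)+O_P(\sqrt{D_n^*}).
\]
For $1<x'<x$ it follows that $\Pr\{D(n)\ge xD_n^*\}\le\Pr\{T\ge x'B\}+o(1)$. On the other hand,
\[
1-e^{-B}\ge\Pr\{V(n)\ge1\}=\E\Big[1-\prod_{t\le n}(1-R_t\ell_t)\Big]\ge\E[1-e^{-T}]\ge(1-e^{-x'B})\Pr\{T\ge x'B\}.
\]
Let $n\to\infty$ and then $x'\uparrow x$. \qed

\section{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:window}}\label{app:main}

The following lemma holds for any menu. It says that the algorithm does as well as every pair that is affordable in expectation.

\begin{lemma}\label{lem:menu}
Suppose that each $X_t$ has law $G$ and is independent of $\F^{t-L-1}$. There is $t_1(K,L)$ such that the following holds at every $K$-regular step $t\ge t_1$. With probability at least $1-\exp(-t^{1/3})$, the level $\alpha_t$ of the lagged algorithm is at least $a$ for every $(a,c)\in\M_t$ with $\int c\dd G\le(1-3\epsilon_t)b_t$.
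\end{lemma}
\begin{proof}
Consider at most $t$ variables $\xi_s$ such that $\xi_s$ is $\F^s$-measurable, $\E[\xi_s\mid\F^{s-L-1}]=0$ and $|\xi_s|\le2\kappa$. The Azuma--Hoeffding inequality, applied to each residue class modulo $L+1$, gives
\begin{equation}\label{eq:azuma}
\Pr\Big\{\Big|\sum_s\xi_s\Big|>x\Big\}\le2(L+1)\exp\Big(-\frac{x^2}{8(L+1)^2\,t\,\kappa^2}\Big).
\end{equation}
For $t/2<s\le t$, regularity gives $b_t\le b_s\le Kb_t$ and hence $\kappa_s\le Kt^{1/4}b_t$. We use two events.
\begin{itemize}
\item[$E_1$:] For every $s\in(t/2,t]$ and $(a,c)\in\M_s$, the average used at step $s$ is within $\epsilon_sb_s$ of $\int c\dd G$.
\item[$E_2$:] The sum of $c_s(X_s)-\int c_s\dd G$ over $t/2<s\le t-L-1$ is at most $t\epsilon_tb_t/4$.
\end{itemize}
Together they involve at most $t^3+1$ inequalities. By \eqref{eq:azuma} with $\kappa=Kt^{1/4}b_t$, each fails with probability at most $2(L+1)\exp(-C'\epsilon_t^2t^{1/2})$, where $C'>0$ depends on $K$ and $L$. So $\Pr(E_1\cap E_2)\ge1-\exp(-t^{1/3})$ for large $t$.

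On $E_1$, the pair used at each step $s\in(t/2,t]$ satisfies $\int c_s\dd G\le(1-\epsilon_s)b_s$. Recall that the reserve is never negative. On $E_1\cap E_2$, for large $t$,
\[
W_{t-L-1}\ge(t/2-L-1)\epsilon_tb_t-t\epsilon_tb_t/4\ge(L+1)Kt^{1/4}b_t .
\]
Thus \eqref{eq:gate} holds. On $E_1$, every pair in $\M_t$ with $\int c\dd G\le(1-3\epsilon_t)b_t$ is affordable.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}} All estimates are uniform over $\Pi\in\mathcal P$ and $\gamma$. Constants may depend on $\mathcal P$, $B$, $K$ and $L$. Let $G$ be the law of $Z_t$.

By \eqref{eq:mills}, for large $z$,
\begin{equation}\label{eq:vlow}
v(z)\ge C'\Phi(-z)\int_{\mu\le0}e^{z\mu}\dd\Pi\ge C'\Phi(-z)e^{-Mz}/M .
\end{equation}
For $z\ge e^M$, parts (c) and (d) of Theorem~\ref{thm:charge} cover the support of $\Pi$. Integrate them against $\Pi$ and use \eqref{eq:sep}, \eqref{eq:vlow} and $z^{-z}=o(e^{-Mz})$. This gives a nonincreasing function $\bar\omega(z)\to0$ with
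\begin{equation}\label{eq:cost}
\int c_z\dd G\le(1+\bar\omega(z))\,v(z).
\end{equation}

Let $t$ be large and $K$-regular, so that $Bt^{-K}\le b_t\le B/t$. Put $\delta_t=3\epsilon_t+\bar\omega(\sqrt{\log t})$, and define $z^\circ$ by $v(z^\circ)=(1-\delta_t)b_t$. Since $\Phi(-M-z)/M\le v(z)\le\Phi(-z)$, we have $\sqrt{\log t}\le z^\circ\le C\sqrt{\log t}$. Let $z_t'$ be $z^\circ$ rounded up to a multiple of $1/t$. The bound $\phi(y)/\Phi(-y)\le y+1$ for $y\ge0$ shows that $|(\log v)'(z)|\le z+M+1$ for $z\geq0$. Hence $v(z_t')=(1-o(1))b_t$.

By Theorem~\ref{thm:charge}(b) and \eqref{eq:vlow},
\[
\|c_{z_t'}\|_\infty\le C\,v(z_t')\exp\{Mz_t'+C(z_t')^{16/9}\}\le b_t\,t^{o(1)}\le\kappa_t .
\]
So the pair with threshold $z_t'$ belongs to the menu \eqref{eq:menu}. By \eqref{eq:cost}, its mean charge is at most $(1-3\epsilon_t)b_t$. Lemma~\ref{lem:menu} now gives
\begin{equation}\label{eq:level}
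\Pr\{\alpha_t\ge\Phi(-z_t')\}\ge1-\exp(-t^{1/3}).
\end{equation}
The ratio $v(z)/(v(z)+d(z))=\E[\ell(Z)\mid Z\ge z]$ is decreasing, so $d/v$ is increasing. Since $z_t'\ge z_t^*$,
\[
d(z_t')\ge d(z_t^*)\,v(z_t')/v(z_t^*)=(1-o(1))\,d(z_t^*).
\]
The level $\alpha_t$ is independent of $(\mu_t,Z_t)$, so part (a) follows.

For part (b), sum (a) over $t\in[\sqrt n,n]$ to get $\E[D(n)]\ge(1-o(1))D_n^*$. By \eqref{eq:level} and a union bound, with probability tending to one,
\[
D(n)\ge\sum_{\sqrt n\le t\le n}\one{\mu_t>0,\ Z_t\ge z_t'}.
\]
The right side has mean $(1-o(1))D_n^*$ and variance at most $2L+1$ times its mean. If $D_n^*\to\infty$, Chebyshev's inequality gives $D(n)/D_n^*\ge1-o_P(1)$. For $L=0$, Proposition~\ref{prop:valid} and Theorem~\ref{thm:converse}(a) give $\E[D(n)]\le D_n^*$. Together with the lower bounds, this proves both limits. \qed

\paragraph{Proof of Proposition~\ref{prop:window}} Error control follows from Proposition~\ref{prop:valid}. Let $\bar g_t$ be the smallest average of $g$ over the windows available at step $t$. By continuity, $\bar g_t\to g_*$. The pair with this window and level $a$ has mean charge $a\bar g_t$. Take $a$ to be $(1-3\epsilon_t)b_t/\bar g_t$ rounded down to a multiple of $b_t/t$. For large $t$ this pair lies in the menu, since $b_t\le B/t$ and $k=o(t^{1/4})$. Lemma~\ref{lem:menu} gives the bound on $\alpha_t$.

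With $\gamma_t=\one{t\le n}/n$, the level is thus at least $(1-\alpha-o(1))\Phi(-\zeta_n)$ with probability $1-o(1)$ at each $t\in[\sqrt n,n]$, because $B\ge\alpha$. The last claim follows because $\tilde d$ is concave with $\tilde d(0)=0$. \qed

\section{Proofs of Corollary~\ref{cor:two} and Remark~\ref{rem:sep}}\label{app:cor}

Write $y_n=\sqrt{2\log n}$. We use two standard facts about Gaussian tails. If $\Phi(-y)=e^r/n$ with $|r|=O(y_n)$, then $y=y_n-r/y_n+o(1)$. For fixed $\mu$, we have $n\Phi(\mu-y_n+o(1))=\exp\{(\mu+o(1))y_n\}$.

\paragraph{Proof of Corollary~\ref{cor:two}} In both parts the family is separated, by case (i) after Definition~\ref{def:sep}. The oracle threshold is $z^*=y_n-|\mu_N|+o(1)$, and $D_n^*=n\pi_A\Phi(\mu_A-z^*)$. The claims for a known horizon follow from Theorem~\ref{thm:main}(b). For the logarithmic spending sequence, $z_t^*=y_n-|\mu_N|+o(1)$ uniformly over $n/2\le t\le n$. Theorem~\ref{thm:main}(a) then gives the lower bound, and Theorem~\ref{thm:converse}(a) gives the upper bound.

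For model-free procedures we apply Theorem~\ref{thm:barrier}. In part (a), $g_*$ is a positive constant, so $\zeta_n=y_n+o(1)$. In part (b), the function $e^{\mu_Nx-\mu_N^2/2}$ is nonincreasing and $e^{\mu_Ax-\mu_A^2/2}$ is increasing. Both equal $e^{-|\mu_N|\mu_A/2}$ at $x=(\mu_A+\mu_N)/2$. Hence $g_*\ge\min(\pi_A,1-\pi_A)e^{-|\mu_N|\mu_A/2}$, and $\zeta_n\ge y_n-|\mu_N|/2-o(1)$.

Finally, ADDIS-Spending satisfies $\sum_t\alpha_t\one{\lambda<P_t\le\tau}\le\alpha(\tau-\lambda)$. For a fixed window, $\Pr\{\lambda<P_t\le\tau\}$ is bounded away from zero, so $\sum_t\E[\alpha_t]=O(1)$. The same holds for Alpha-Spending. Jensen's inequality, as in Theorem~\ref{thm:barrier}, bounds their power by $\Phi(\theta)+o(1)$. \qed

\paragraph{Proof of Remark~\ref{rem:sep}} Here $z^*=y_n-1+o(1)$, and the signals near $1$ give the stated value of $D_n^*$. Let $k=\lceil\log n\rceil$. The $k$-point Radau quadrature rule \cite[25.4.31]{AS} is a probability measure on $[0,1)$ with mass $k^{-2}$ at zero and the same first $2k-2$ moments as the uniform law. Let $\Pi'$ be $\Pi$ with the uniform law replaced by this measure.

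Let $\mathrm{He}_j$ be the probabilists' Hermite polynomials. We have $\phi(x-\mu)=\phi(x)\sum_j\mathrm{He}_j(x)\mu^j/j!$ and $\int|\mathrm{He}_j|\phi\le\sqrt{j!}$. So the laws of $Z_t$ under $\Pi$ and $\Pi'$ differ in total variation by at most $\sum_{j\ge2k-1}(j!)^{-1/2}=o(n^{-2})$. The expected number of rejections in $n$ steps therefore differs by $o(1)$ between the two models.

Under $\Pi'$ we have $v(z)\ge\Phi(-z)/(2k^2)$ and $d(z)\le\Phi(1-z)$, so the oracle threshold is at least $y_n-o(1)$. By Theorem~\ref{thm:converse}(a), the expected number of rejections under $\Pi'$ is at most $B+\exp\{(1+o(1))y_n\}$. \qed

\section{Details for Section~\ref{sec:num}}\label{app:num}

Let $\psi_k(x)=2^{(k+1)/2}\,\mathrm{He}_k(\sqrt2x)\,e^{-x^2/2}$. Completing the square gives $\E_\mu[\psi_k(Z)]=\mu^ke^{-\mu^2/4}$. The polynomial in \eqref{eq:quartic} is $\sum_{k=0}^4q_k\mu^k$ with
\[
(q_0,\dots,q_4)=(1.01,\ 1.495,\ 0.063125,\ -0.375,\ 0.0625),
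\]
and we take $c=1.001\,a\sum_kq_k\psi_k$, where $a\approx8.54\times10^{-6}$. Cram\'er's inequality $|\mathrm{He}_k(y)|\le1.09\sqrt{k!}\,e^{y^2/4}$ \cite[22.14.17]{AS} gives $\|c\|_\infty\le11.1a<10^{-4}$. In particular, the stopping rule keeps the total charge below $B$.

\paragraph{Validity} The mean \eqref{eq:quartic} is nonnegative. By \eqref{eq:mills}, it remains to show that the polynomial is at least $e^{4.3\mu-\mu^2/4}$ for $\mu\le0$. There we have $2\log(1-\mu/4)\ge-\mu/2-\mu^2/4$. With $y=1+\mu$, it therefore suffices to show that $e^{4.8(y-1)}\le y^2+0.01$ for $y\le1$.
\begin{itemize}
\item For $y\le0$, use $e^{-4.8}<0.0083$.
\item For $0\le y\le1/8$, use $e^{4.8y}\le1+4.8y+15y^2$. The resulting quadratic inequality has negative discriminant.
\item For $1/8\le y\le1$, convexity gives $e^{2.4(y-1)}\le y$, since this holds at both endpoints.
\end{itemize}

\paragraph{Power} Under $\Pi$, the $n$ charges have total mean $1.001\,na\cdot0.7\,e^{-1/4}\cdot0.015625<0.073$. The $\psi_k$ are orthogonal in $L^2(\mathbb R)$ with $\int\psi_k^2=2^{k+1}k!\sqrt\pi$, and the density of $Z$ is at most $(2\pi)^{-1/2}$. So the total variance is at most
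\[
n(1.001a)^2\sqrt2\sum_kq_k^2\,2^kk!<0.00143 .
\]
Since $B-10^{-4}-0.073>0.15$, Kolmogorov's inequality bounds the probability of stopping by $0.00143/0.15^2<0.064$. The power is therefore at least $0.936\,\Phi(-0.3)>0.35$.

\end{document}
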